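\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Perp}{\perp\!\!\!\perp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
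\DeclareMathOperator{\spn}{span}

\title[Conditional independence for L\'evy processes]{Conditional independence for L\'evy processes:\\ sample paths and fixed times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graphical models for L\'evy processes rest on a theorem of Engelke, Ivanovs and Th{\o}stesen, which expresses conditional independence of sample paths through the L\'evy measure under an explosiveness assumption. We give a characterization that holds for every L\'evy process. We show that the two processes being compared need only be observed at a single time, and we compute the conditional mutual information of their paths exactly. We then treat the case where the conditioning process is also observed at a single time. If the L\'evy measure is symmetric up to an exponential tilt and the conditioning vector has a bounded density, conditional independence holds if and only if the process splits linearly into two suitable independent parts. It then holds at all times and for the paths. This determines the conditional independences of all non-degenerate symmetric stable vectors. Without symmetry, we construct a process that is conditionally independent at exactly one time, which answers a question of the above authors.
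\end{abstract}

\maketitle

\section{Introduction}

The law of a L\'evy process $\bX=(X(t))_{t\geq0}$ in $\R^d$ is determined by a drift $\gamma$, a covariance matrix $\Sigma$ and a L\'evy measure $\Lambda$. In the L\'evy--It\^o decomposition
\[\bX=\bW+\bJ,\]
the first two describe the Brownian motion $\bW$ and the third describes the jump process $\bJ$. Models are specified through this triplet, since the distribution of $X(t)$ is rarely explicit. A dependence property can therefore be used for modeling only once it has been translated into a property of the triplet.

For conditional independence this translation was begun by \citet{EIT}. Let $A,B,C$ be a partition of $\{1,\dots,d\}$. Their main result, Theorem~4.3, is the equivalence
\begin{equation}\label{eq:EIT}
\bJ_A\Perp\bJ_B\mid\bJ_C\quad\Leftrightarrow\quad A\perp B\mid C\;[\Lambda],
\end{equation}
where the right-hand side is the conditional independence for infinite measures of \citet{EIS}. It requires an explosiveness condition on every coordinate face. This excludes compound Poisson processes, and also any model in which some component has, at a finite positive rate, jumps of its own. Moreover, \eqref{eq:EIT} concerns entire paths. For the statement
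\begin{equation}\label{eq:fixed}
X_A(t)\Perp X_B(t)\mid X_C(t),
\end{equation}
which is the one relevant to discretely sampled increments, they give a characterization only in the Brownian case. They ask whether \eqref{eq:fixed} at one time implies \eqref{eq:fixed} at all times.

Our first result, Theorem~\ref{thm:path}, strengthens \eqref{eq:EIT} in three ways. It holds for every L\'evy process: the left-hand side of \eqref{eq:EIT} is always equivalent to the right-hand side together with the requirement that $\bJ_A$ and $\bJ_B$ never jump together unless $\bJ_C$ jumps. It shows that for any single $t>0$,
\[\bX_A\Perp\bX_B\mid\bX_C\quad\Leftrightarrow\quad X_A(t)\Perp X_B(t)\mid\bX_C .\]
And it measures the failure of conditional independence by an exact formula for the conditional mutual information.

It is considerably harder to reduce the conditioning path to a single time as well. Our second result, Theorem~\ref{thm:fixed}, does this when $\Lambda$ is symmetric up to an exponential tilt and $X_C(t)$ has a bounded density. We prove that \eqref{eq:fixed} holds if and only if
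\[\bX=\bX^{(1)}+\bX^{(2)},\]
with independent L\'evy processes $\bX^{(1)}$ and $\bX^{(2)}$ that live on complementary linear subspaces containing $\R^A$ and $\R^B$, respectively. No moment or scaling assumptions are needed. In this class, \eqref{eq:fixed} at one time thus implies \eqref{eq:fixed} at all times, and both sides of \eqref{eq:EIT}. As consequences we obtain that symmetric stable vectors with a L\'evy density have no conditional independences, and a classification of stationary symmetric stable Markov processes.

Our third result, Theorem~\ref{thm:counter}, shows that the symmetry assumption cannot be dropped. We construct a L\'evy process for which \eqref{eq:fixed} holds at $t=1$ and at no other time, and whose paths are not conditionally independent. In general the answer to the above question is therefore negative.

Section~\ref{sec:review} describes earlier work, and Section~\ref{sec:prelim} fixes notation. We condition on a sample path in Section~\ref{sec:path} and on a fixed time in Section~\ref{sec:fixed}. The appendix contains the proofs.

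\subsection{Conditional independence and infinite divisibility}\label{sec:review}

Two recent papers build on \eqref{eq:EIT}. \citet{BEV} use it to construct and estimate processes with stable margins on general graphs. \citet{BR} prove, under the same explosiveness condition, that $A\perp B\mid C\;[\Lambda]$ is equivalent to conditional independence of the projections of a Poisson point process with intensity $\Lambda$. They also examine finite measures. Their projection onto $C$, however, counts the points with $z_C=0$, which the path $\bX_C$ does not see, and so the answer in the finite case differs from ours. Our proof of Theorem~\ref{thm:path} uses the separation of jumps with $z_C=0$ from \citet{EIT}, the kernel of \citet[Theorem~4.4]{EIS}, and a representation by independent marks as in \citet{BR}.

Less is known about conditional independence of infinitely divisible vectors. \citet{ACS} give necessary conditions for a symmetric $\alpha$-stable process, $1<\alpha<2$, to be Markov, and introduce two stationary examples, the right and the left Ornstein--Uhlenbeck process. \citet{MK} produce stable vectors with conditional independences from linear structural equations. For maxima in place of sums, \citet{PS} show that conditional independence implies independence for max-stable vectors with a positive continuous density. We are not aware of an earlier necessary and sufficient condition for stable vectors.

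The proof of Theorem~\ref{thm:fixed} starts from the method of duplicate variables of \citet{Gin}. This gives a correlation inequality of the kind proved by \citet{RS} for Gaussian sums on lattices and by \citet{Pri} for heat kernels on finite abelian groups. Our contribution is to observe that conditional independence forces equality, and to determine all cases of equality.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A,B,C$ is a partition of $V=\{1,\dots,d\}$ with $A$ and $B$ non-empty, and $D=A\cup B$. Disjoint sets that do not cover $V$ are handled by applying our results to the L\'evy process $\bX_{A\cup B\cup C}$. For $U\subseteq V$ we identify $\R^U$ with a coordinate subspace of $\R^d$. We write $z=(a,b,c)$ for jumps and $x=(u,v,\theta)$ for frequencies, with blocks indexed by $A,B,C$. Processes are in bold face.

\subsection{The characteristic triplet}

The triplet $(\gamma,\Sigma,\Lambda)$ of $\bX$ is defined by
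\[\e\, e^{i\inner{x}{X(t)}}=\exp\Big(t\Big\{i\inner{x}{\gamma}-\tfrac12\inner{x}{\Sigma x}+\int\big(e^{i\inner{x}{z}}-1-i\inner{x}{z}\one_{\{|z|\leq1\}}\big)\Lambda(\dd z)\Big\}\Big),\]
where $\Lambda$ is a measure on $\R^d\setminus\{0\}$ that integrates $1\wedge|z|^2$. The law of $X(t)$ for one $t>0$ determines the triplet \citep[Theorem~8.1]{Sato}. By this formula, two linear images of $\bX$ are independent if and only if their Brownian parts are uncorrelated and they have no common jumps.

Three objects describe what is left of the triplet after conditioning on $C$. The first is the Schur complement
\[\Sigma^0=\Sigma_{DD}-\Sigma_{DC}\Sigma_{CC}^+\Sigma_{CD},\]
where $\Sigma_{CC}^+$ is the Moore--Penrose inverse. The second is the restriction $\Lambda^0$ of $\Lambda$ to $\{z_C=0\}$. The third is the probability kernel $\nu_c$ in the disintegration
\[\Lambda(\dd z)=\Lambda_C(\dd c)\,\nu_c(\dd a,\dd b)\quad\text{on }\{z_C\neq0\},\]
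where $\Lambda_C$ is the L\'evy measure of $\bX_C$. The marginals of $\nu_c$ are denoted by $\nu_c^A$ and $\nu_c^B$. If $C=\emptyset$, then $\Sigma^0=\Sigma$, $\Lambda^0=\Lambda$ and $\Lambda_C=0$.

\subsection{Conditional independence for the L\'evy measure}

Following \citet{EIS}, we write $A\perp B\mid C\;[\Lambda]$ if $Y_A\Perp Y_B\mid Y_C$ whenever $Y$ has law $\Lambda(\cdot\cap R)/\Lambda(R)$ for a Borel product set $R=\prod_{i\in V}R_i$ with $0\notin\bar R$ and $\Lambda(R)>0$. The condition under which \citet{EIT} prove \eqref{eq:EIT} is, with their label,
\begin{equation}\label{A2}\tag*{[A2]}
\Lambda(z_i\neq0,\ z_{V\setminus U}=0)\in\{0,\infty\}\quad\text{for all }i\in U\subseteq V.
\end{equation}

\section{Conditioning on a sample path}\label{sec:path}

The equivalence \eqref{eq:EIT} can fail without \ref{A2}, even when all components have infinite activity.

\begin{example}\label{ex:fail}
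Let $\bX=(\mathbf L+\mathbf N,\mathbf L+\mathbf N,\mathbf L)$, where $\mathbf L$ is a Cauchy process and $\mathbf N$ an independent Poisson process. A jump is determined by its third coordinate, so $\{1\}\perp\{2\}\mid\{3\}\;[\Lambda]$. But given $\bX_3$, the paths $\bX_1$ and $\bX_2$ are equal and not deterministic.
\end{example}

A general criterion must therefore differ from the right-hand side of \eqref{eq:EIT}. Consider the conditions
\begin{enumerate}[label={[C\arabic*]}]
\item\label{C1} $\Sigma^0_{AB}=0$;
\item\label{C2} $\Lambda(z_A\neq0,\ z_B\neq0,\ z_C=0)=0$;
\item\label{C3} $\nu_c=\nu_c^A\otimes\nu_c^B$ for $\Lambda_C$-almost all $c$.
\end{enumerate}
The mutual information $I(\nu)\in[0,\infty]$ of a law $\nu$ on a product of two spaces is its relative entropy with respect to the product of its marginals. We write $I_t$ for the expected mutual information of the conditional law of $\big((X_A(s))_{s\leq t},(X_B(s))_{s\leq t}\big)$ given $\bX_C$.

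\begin{theorem}\label{thm:path}
Let $\bX$ be any L\'evy process and fix $t>0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\bX_A\Perp\bX_B\mid\bX_C$;
\item $X_A(t)\Perp X_B(t)\mid\bX_C$;
\item \ref{C1}, \ref{C2} and \ref{C3} hold;
\item \ref{C1}, \ref{C2} and $A\perp B\mid C\;[\Lambda]$ hold.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:info}
I_t=\begin{cases}\displaystyle t\int I(\nu_c)\,\Lambda_C(\dd c)&\text{if \ref{C1} and \ref{C2} hold},\\[1ex] \infty&\text{otherwise}.\end{cases}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{proof:path}. Given $\bX_C$, the remaining randomness consists of one independent mark with law $\nu_c$ for each jump $c$ of $\bX_C$, and of a L\'evy process with covariance $\Sigma^0$ and L\'evy measure $\Lambda^0$. To pass from (b) to (c) we resample the $B$-part of this randomness. The result is again a L\'evy process, its triplet satisfies (c), and by (b) it has the same law as $\bX$ at time~$t$.

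The only role of explosiveness in \eqref{eq:EIT} is thus to enforce \ref{C2}. A small part of \ref{A2} is enough for this.

\begin{corollary}\label{cor:A2}
If $\Lambda(z_i\neq0,\ z_C=0)\in\{0,\infty\}$ for all $i\in A$, then \eqref{eq:EIT} holds.
\end{corollary}

\begin{example}
For a compound Poisson process, classical conditional independence of the jump distribution is neither sufficient nor necessary for (a). It holds for $\Lambda=\delta_{(1,1,0)}$, which violates \ref{C2}, and it fails for three independent Poisson processes. For $\Lambda=\delta_{(1,1,1)}+\delta_{(-1,-1,1)}$ only \ref{C3} is violated, and $I_t=2t\log2$.
\end{example}

\section{Conditioning on a fixed time}\label{sec:fixed}

We now replace $\bX_C$ by $X_C(t)$ in Theorem~\ref{thm:path}(b), and assume that $C\neq\emptyset$. \citet[Proposition~3.2 and Example~3.1]{EIT} show that \eqref{eq:fixed} for all $t>0$ implies conditional independence of the paths, and that the converse is false.

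\subsection{Symmetric L\'evy measures}

The following property of the triplet always produces \eqref{eq:fixed}.

\begin{definition}\label{def:split}
The process $\bX$ splits between $A$ and $B$ if there are linear subspaces $E_1\supseteq\R^A$ and $E_2\supseteq\R^B$ with $\R^d=E_1\oplus E_2$ such that
\[\Lambda\big(\R^d\setminus(E_1\cup E_2)\big)=0\quad\text{and}\quad P_1\Sigma P_2^\top=0,\]
where $P_1,P_2$ are the projections of the direct sum. Equivalently, $P_1\bX$ and $P_2\bX$ are independent.
\end{definition}

The two subspaces need not be orthogonal or spanned by coordinate axes. We show that there is no other source of conditional independence under the assumption
\begin{equation}\label{S}\tag*{[S]}
e^{\inner{\beta}{z}}\Lambda(\dd z)\text{ is invariant under }z\mapsto-z\text{ for some }\beta\in\R^d.
\end{equation}
The case $\beta=0$ covers all symmetric L\'evy processes. The tilt adds skewed models, such as a subordinated non-degenerate Brownian motion with drift.

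\begin{theorem}\label{thm:fixed}
Assume \ref{S}, and let $t_0>0$ be such that $X_C(t_0)$ has a bounded density. The following are equivalent:
\begin{enumerate}[(a)]
\item $X_A(t_0)\Perp X_B(t_0)\mid X_C(t_0)$;
\item $X_A(t)\Perp X_B(t)\mid X_C(t)$ for all $t>0$;
\item $\bX$ splits between $A$ and $B$.
\end{enumerate}
Each of them implies $\bX_A\Perp\bX_B\mid\bX_C$ and $A\perp B\mid C\;[\Lambda]$.
\end{theorem}

We outline the implication from (a) to (c), which is proved in Appendix~\ref{proof:fixed}. If $\Phi$ is a symmetric infinitely divisible characteristic function, then $\Phi(x+y)\Phi(x-y)$ is a positive definite kernel. Conditional independence says that a certain signed measure has zero energy for this kernel. This single equation forces the joint distribution of all the functions $x\mapsto\cos\inner{x}{z}$, with $z$ in the support of $\Lambda$, to be unchanged when $v$ is replaced by $-v$. From this we extract a linear reflection that preserves $\Sigma$ and sends each jump $z$ to $\pm z$. Its eigenspaces are $E_1$ and~$E_2$.

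\begin{corollary}\label{cor:fixed}
Under the assumptions of Theorem~\ref{thm:fixed} the following hold.
\begin{enumerate}[(i)]
\item If $\Lambda$ is not concentrated on a union of two hyperplanes, and in particular if it has a non-zero absolutely continuous part, then \eqref{eq:fixed} fails at $t_0$.
\item If $|C|=1$, then \eqref{eq:fixed} holds at $t_0$ if and only if there is a vector $\kappa$ such that
\[\bX_A-\kappa\bX_C\Perp\bX_{B\cup C}\quad\text{or}\quad\bX_B-\kappa\bX_C\Perp\bX_{A\cup C}.\]
\end{enumerate}
\end{corollary}

Part (i) is a counterpart for sums of the theorem of \citet{PS}.

\begin{example}
Consider a tree model of \citet[Definition~5.8]{EIT} or an Ising--H\"usler--Reiss process of \citet{BEV}, with symmetric $\alpha_i$-stable margins. The L\'evy measure is symmetric and has a density, and the same is true for every marginal process. The function $\Psi(\theta)=\int(1-\cos\inner{\theta}{c})\Lambda_C(\dd c)$ is continuous, positive for $\theta\neq0$, and satisfies $\Psi((r^{1/\alpha_i}\theta_i)_{i\in C})=r\Psi(\theta)$. Hence $e^{-t\Psi}$ is integrable and $X_C(t)$ has a bounded density. However sparse the graph of the paths may be, \eqref{eq:fixed} fails for every $t>0$ and all disjoint non-empty sets $A,B,C$.
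\end{example}

Theorem~\ref{thm:fixed} is a statement about infinitely divisible vectors, so it also applies to the finite-dimensional distributions of a process.

\begin{corollary}\label{cor:OU}
Let $(Y(s))_{s\in\R}$ be a real stationary process with symmetric infinitely divisible finite-dimensional distributions, such that $Y(0)$ has a bounded density. It is Markov if and only if, possibly after reversing time, there is $\varrho\in[0,1]$ such that $Y(s+h)-\varrho^hY(s)$ is independent of $(Y(r))_{r\leq s}$ for all $s\in\R$ and $h>0$.
\end{corollary}

The values $\varrho=0$ and $\varrho=1$ give independent and constant processes. Apart from these, the two Ornstein--Uhlenbeck processes of \citet{ACS} are thus the only stationary symmetric stable Markov processes.

\subsection{Necessity of the assumptions}

The density assumption in Theorem~\ref{thm:fixed} prevents one number from encoding several. Indeed, let $\mathbf Y_1,\mathbf Y_2$ be independent simple symmetric random walks in continuous time and $\bX=(\mathbf Y_1,\mathbf Y_1,\mathbf Y_1+\sqrt2\,\mathbf Y_2)$. Then $X_3(t)$ determines $X(t)$, so \eqref{eq:fixed} holds for all $t$, but $\bX$ does not split.

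Without \ref{S}, even the implication from (a) to (b) is lost. This settles the question raised by \citet[Section~3.1]{EIT}.

\begin{theorem}\label{thm:counter}
There is a L\'evy process in $\R^3$ without Brownian part, whose L\'evy measure has a density and satisfies \ref{A2}, such that $X_3(1)$ is standard exponential and, for $t>0$,
\[X_1(t)\Perp X_2(t)\mid X_3(t)\quad\Leftrightarrow\quad t=1.\]
Moreover, $\bX_1$ and $\bX_2$ are not conditionally independent given $\bX_3$.
\end{theorem}

The construction in Appendix~\ref{proof:counter} starts from two independent Cauchy processes run with a common gamma clock. We distort the clock slightly in the law at time one. This keeps the conditional independence of that law, and the heavy Cauchy tails keep it infinitely divisible.

\section{Conclusion}

Conditional independence of the paths of an arbitrary L\'evy process can be read off from its triplet, so L\'evy graphical models need no explosiveness assumption. For symmetric processes with bounded densities, conditional independence at a fixed time is far more restrictive, since it is always linear. This gives a precise reason for preferring the path notion in models with a L\'evy density.

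We have not characterized \eqref{eq:fixed} without \ref{S}. Subordination then gives non-linear examples, and by Theorem~\ref{thm:counter} any characterization must depend on $t$. Skewed stable laws, for which time plays no role, are a natural next case.

\appendix

\section{Proofs}

\subsection{The conditional law given a path}\label{sec:cond}

Write $\bX=\bW+\bJ^0+\bJ^1$, where $\bJ^0$ and $\bJ^1$ are the compensated sums of the jumps with $z_C=0$ and $z_C\neq0$, respectively. The three terms are independent \citep[Theorem~19.2]{Sato}. With $M=\Sigma_{DC}\Sigma_{CC}^+$, put
\[\bZ=\bW_D-M\bW_C+\bJ^0_D .\]
This L\'evy process has covariance $\Sigma^0$ and L\'evy measure $\Lambda^0$. Since $M\Sigma_{CC}=\Sigma_{DC}$, the processes $\bZ$, $\bW_C$ and $\bJ^1$ are independent. Let $(s_j,c_j)_j$ be a measurable enumeration of the times and sizes of the jumps of $\bX_C$, and let $(a_j,b_j)$ be the jump of $\bX_D$ at time $s_j$. For each $s\geq0$, almost surely,
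\begin{equation}\label{eq:rep}
X(s)=\big(MW_C(s)+Z(s),\,W_C(s)\big)+\lim_{n\to\infty}\Big\{\sum_{s_j\leq s,\ |c_j|>1/n}(a_j,b_j,c_j)-s\,m_n\Big\},
\end{equation}
where $m_n=\int z\,\one_{\{|z_C|>1/n,\,|z|\leq1\}}\Lambda(\dd z)$.

The $C$-component of \eqref{eq:rep} shows that $\bX_C$ generates, up to null sets, the same $\sigma$-algebra as $\bW_C$ and $(s_j,c_j)_j$. The jumps of $\bJ^1$ form a Poisson process with intensity $\dd s\,\Lambda_C(\dd c)\,\nu_c(\dd a,\dd b)$. The marking theorem \citep[Theorem~5.6]{LP} and \eqref{eq:rep} therefore give the following.

\begin{lemma}\label{lem:cond}
Conditionally on $\bX_C$, the process $\bZ$ and the marks $(a_j,b_j)$ are mutually independent, $\bZ$ has its unconditional law, and $(a_j,b_j)$ has law $\nu_{c_j}$. Under this conditional law, $(X_A(s))_{s\leq t}$ and $\big((Z_A(s))_{s\leq t},(a_j)_{s_j\leq t}\big)$ are almost surely measurable functions of each other, and likewise for $B$.
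\end{lemma}

\subsection{Proof of Theorem~\ref{thm:path}}\label{proof:path}

\begin{proof}
\emph{(c)$\Rightarrow$(a)$\Rightarrow$(b).} Conditions \ref{C1} and \ref{C2} give $\bZ_A\Perp\bZ_B$. By \ref{C3} and Lemma~\ref{lem:cond}, the pairs $(\bZ_A,(a_j)_j)$ and $(\bZ_B,(b_j)_j)$ are conditionally independent given $\bX_C$. This proves (a), and (b) is a special case of (a).

\emph{(b)$\Rightarrow$(c).} On an extended probability space, draw $(\tilde\bZ_B,(\tilde b_j)_j)$ from the conditional law of $(\bZ_B,(b_j)_j)$ given $\bX_C$, conditionally independently of $\bX$. Define $\tilde X(t)$ by \eqref{eq:rep} with these in place of $(\bZ_B,(b_j)_j)$. The limit exists because it does so in each block. Given $\bX_C$, the vectors $\tilde X_A(t)$ and $\tilde X_B(t)$ are independent and have the conditional laws of $X_A(t)$ and $X_B(t)$. Hence (b) implies that $\tilde X(t)$ and $X(t)$ have the same law.

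On the other hand, $\tilde X(t)$ is the sum of four independent terms. Three of them are
\[(MW_C(t),W_C(t)),\qquad(Z_A(t),0,0),\qquad(0,\tilde Z_B(t),0).\]
The fourth is a limit of centered sums over a Poisson process with intensity $t\tilde\Lambda^1$, where
\[\tilde\Lambda^1(\dd z)=\Lambda_C(\dd c)\,\nu_c^A(\dd a)\,\nu_c^B(\dd b).\]
This is a L\'evy measure, since it has the same one-dimensional marginals as the restriction of $\Lambda$ to $\{z_C\neq0\}$. The sums therefore also converge with the usual compensation, and the two limits differ by a constant. So the fourth term is infinitely divisible with L\'evy measure $t\tilde\Lambda^1$ and no Gaussian part. It follows that $\tilde X(t)$ is infinitely divisible with a triplet that satisfies \ref{C1}--\ref{C3}. Uniqueness of the triplet gives (c).

\emph{(d)$\Rightarrow$(c).} Take $R=\{|z_i|\geq1/n\}$ with $i\in C$ and $\Lambda(R)>0$. The conditional law of $Y_D$ given $Y_C=c$ is then $\nu_c$, which must factorize. These countably many sets cover $\{z_C\neq0\}$ up to a null set, so \ref{C3} holds.

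\emph{(c)$\Rightarrow$(d).} Let $R=R_A\times R_B\times R_C$ be an admissible product set. Given $Y_C=c\neq0$, the law of $Y_D$ is the normalized restriction of $\nu_c^A\otimes\nu_c^B$ to $R_A\times R_B$, which is a product. If $\p(Y_C=0)>0$, then $0\in R_C$, so $0\notin R_A$ or $0\notin R_B$. In the first case \ref{C2} gives $Y_B=0$ almost surely on $\{Y_C=0\}$, and in the second it gives $Y_A=0$. Either way $Y_A$ and $Y_B$ are independent given $Y_C=0$.

\emph{Proof of \eqref{eq:info}.} Relative entropy is additive over countable products. By Lemma~\ref{lem:cond} and Campbell's formula,
\[I_t=I_t^Z+\e\sum_{s_j\leq t}I(\nu_{c_j})=I_t^Z+t\int I(\nu_c)\,\Lambda_C(\dd c),\]
where $I^Z_t$ is the mutual information of $\bZ_A$ and $\bZ_B$ on $[0,t]$. It vanishes under \ref{C1} and \ref{C2}. If \ref{C2} fails, then $\bZ_A$ and $\bZ_B$ have a common jump in $[0,t]$ with positive probability, whereas this event is null under the product of their laws. If \ref{C1} fails, consider their Brownian parts, which are measurable functions of the respective paths. Their covariation on $[0,t]$ along dyadic partitions is almost surely $t\Sigma^0_{AB}\neq0$, whereas it is zero under the product law. In both cases the joint law is not absolutely continuous with respect to the product law, so $I_t^Z=\infty$.
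\end{proof}

\subsection{Proof of Corollary~\ref{cor:A2}}

\begin{proof}
By Theorem~\ref{thm:path} applied to $\bJ$, it suffices to deduce \ref{C2} from $A\perp B\mid C\;[\Lambda]$. If \ref{C2} fails, there are $i\in A$, $j\in B$ and $\epsilon>0$ with $w=\Lambda^0(|z_i|\geq\epsilon,|z_j|\geq\epsilon)>0$. For $0<\delta<\epsilon$, independence on the product set $\{|z_i|\geq\delta,z_C=0\}$ gives
\[w\,\Lambda^0(|z_i|\geq\delta)=\Lambda^0(|z_i|\geq\epsilon)\,\Lambda^0(|z_i|\geq\delta,|z_j|\geq\epsilon)\leq\Lambda^0(|z_i|\geq\epsilon)\,\Lambda^0(|z_j|\geq\epsilon).\]
Letting $\delta\to0$ yields $0<\Lambda^0(z_i\neq0)<\infty$, contrary to the assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{proof:fixed}

\begin{proof}
Assume (c). If $z=(a,b,0)$, then $P_1z=(a,0,0)$ and $P_2z=(0,b,0)$. The linear maps $z\mapsto(P_1z)_{B\cup C}$ and $z\mapsto(P_2z)_{A\cup C}$ therefore depend only on $z_C$. Put $Y^j=P_jX(t)$. Then $X_C(t)$ generates the same $\sigma$-algebra as $(Y_C^1,Y_C^2)$, so the independent vectors $Y^1$ and $Y^2$ remain independent given $X_C(t)$. Since $X_A(t)$ is a function of $(Y^1,X_C(t))$ and $X_B(t)$ is a function of $(Y^2,X_C(t))$, we obtain (b). The same argument for paths gives $\bX_A\Perp\bX_B\mid\bX_C$, and Theorem~\ref{thm:path} then gives $A\perp B\mid C\;[\Lambda]$. Clearly (b) implies (a).

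It remains to show that (a) implies (c). After rescaling time we have $t_0=1$. Let $\mu$ be the law of $X(1)$ and $k=|C|$.

\medskip
\emph{Step 1: Reduction to a symmetric law.} The measure $\tilde\Lambda(\dd z)=e^{\inner{\beta}{z}}\Lambda(\dd z)$ is symmetric and is dominated by $\Lambda$ on $\{\inner{\beta}{z}\leq0\}$, so it is a L\'evy measure. By \citet[Theorem~25.17]{Sato}, $e^{\inner{\beta}{y}}\mu(\dd y)$ is finite, and its normalization $\tilde\mu$ is infinitely divisible with covariance $\Sigma$ and L\'evy measure $\tilde\Lambda$. Thus $\tilde\mu$ is symmetric about some point $y_0$. It satisfies (a), because the tilt is a product of functions of the three blocks. On $\{\inner{\beta}{y-y_0}\leq0\}$ it is dominated by a multiple of $\mu$, and on the opposite half-space by a multiple of the reflection of $\mu$ about $y_0$. Hence its $C$-marginal has a bounded density. Finally, (c) depends only on $\Sigma$ and the null sets of $\Lambda$. We may therefore assume that $\mu$ has characteristic function
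\[\Phi(x)=\exp\Big(-\tfrac12Q(x)-\int(1-\cos\inner{x}{z})\,\Lambda(\dd z)\Big),\qquad Q(x)=\inner{x}{\Sigma x}.\]

\medskip
\emph{Step 2: Conditioning at the origin.} Let $p$ be the density of $X_C(1)$. The positive function $\theta\mapsto\Phi(u,v,\theta)$ is the Fourier transform of
\[p_{u,v}(c)=\e\big[e^{i\inner{u}{X_A(1)}+i\inner{v}{X_B(1)}}\mid X_C(1)=c\big]\,p(c).\]
Integrating $p_{u,v}$ against the centered normal density with covariance $\epsilon I$ gives
\[(2\pi)^{-k}\int\Phi(u,v,\theta)e^{-\epsilon|\theta|^2/2}\,\dd\theta\leq\|p\|_\infty .\]
By monotone convergence, $H(u,v)=\int\Phi(u,v,\theta)\,\dd\theta$ is bounded by $(2\pi)^k\|p\|_\infty$. Hence $p_{u,v}$ has a continuous version, with $p_{u,v}(0)=(2\pi)^{-k}H(u,v)$. By (a), $p_{u,v}\,p_{0,0}=p_{u,0}\,p_{0,v}$ almost everywhere, and thus everywhere. At $c=0$ this reads
\begin{equation}\label{eq:H}
H(u,v)H(0,0)=H(u,0)H(0,v)\quad\text{for all }u,v.
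\end{equation}

\medskip
\emph{Step 3: Duplicate variables.} Let $\Pi$ be a Poisson point process with intensity $2\Lambda$, so that $\e\prod_{z\in\Pi}f(z)=\exp(2\int(f-1)\,\dd\Lambda)$ whenever $f-1\in L^1(\Lambda)$. Define
\[F(x)=e^{-Q(x)}\prod_{z\in\Pi}\cos\inner{x}{z}\in[-1,1].\]
The product converges because $\sum_{z\in\Pi}1\wedge|z|^2<\infty$ almost surely. The parallelogram law for $Q$ and the addition formula for the cosine give
\[\e[F(x)F(y)]=\Phi(x+y)\,\Phi(x-y).\]
Fix $u,v$ and let $G_r=\int_{|\theta|\leq r}\{F(u,v,\theta)-F(u,-v,\theta)\}\,\dd\theta$. Expand $\e G_r^2$ into four double integrals, let $r\to\infty$ in each by monotone convergence, and substitute $(\theta+\theta',\theta-\theta')$ for $(\theta,\theta')$. This yields
\[\lim_{r\to\infty}\e G_r^2=2^{-k}\sum_{\pm}\big\{H(2u,\pm2v)H(0,0)-H(2u,0)H(0,\pm2v)\big\},\]
which is zero by \eqref{eq:H}.

Let $g$ be a bounded measurable function that vanishes near the origin. Then $K=\prod_{z\in\Pi}(1+g(z))$ is square integrable, so $\e[KG_r]\to0$. Moreover,
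\[\e[KF(x)]=\Phi(x)^2\exp\Big(2\int g(z)\cos\inner{x}{z}\,\Lambda(\dd z)\Big),\]
which is at most a constant times $\Phi(x)$. The integral of this expression over $\theta$ is therefore the same for $x=(u,v,\theta)$ and for $x=(u,-v,\theta)$.

Let $S$ be the support of $\Lambda$ in $\R^d\setminus\{0\}$, and let $\{z^1,z^2,\dots\}$ be a countable dense subset of $S$; both are empty if $\Lambda=0$. Take $g=\sum_{j\leq n}\lambda_j\one_{U_j}/(2\Lambda(U_j))$, with real $\lambda_j$ and balls $U_j$ that shrink to $z^j$. By dominated convergence,
\[\int\Phi(x)^2\exp\Big(\sum_{j\leq n}\lambda_j\cos\inner{x}{z^j}\Big)\dd\theta\]
is the same for $x=(u,v,\theta)$ and for $x=(u,-v,\theta)$. By uniqueness of Laplace transforms, so is the image of $\Phi(x)^2\dd\theta$ under $\theta\mapsto(\cos\inner{x}{z^j})_j$. Now define
\begin{gather*}
\pi_\pm(x)=\big(u,\pm v,(\cos\inner{x}{z^j})_j\big),\\
\rho(x)=\exp\Big(-|u|^2-|v|^2-2\int(1-\cos\inner{x}{z})\,\Lambda(\dd z)\Big).
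\end{gather*}
Integrating over $u$ and $v$ with weight $e^{-|u|^2-|v|^2}$, we conclude that
\begin{equation}\label{eq:image}
\text{the finite measure }\rho(x)e^{-Q(x)}\dd x\text{ has the same image under }\pi_+\text{ and }\pi_-.
\end{equation}

\medskip
\emph{Step 4: Removing the purely Gaussian directions.} Consider the group
\[\Gamma=\{\ell\in\R^C:\inner{\ell}{z}\in2\pi\Z\text{ for all }z\in S\}.\]
On $\Gamma$ we have $\Phi=e^{-Q/2}$. By the Riemann--Lebesgue lemma for $p$, $Q(\ell)\to\infty$ as $|\ell|\to\infty$ in $\Gamma$. All points of $\spn\Gamma$ are within bounded distance of $\Gamma$, and $\sqrt Q$ is a seminorm. Hence $Q$ is positive definite on $\spn\Gamma$.

In particular, $Q$ is positive definite on $N=\R^C\cap S^\perp\subseteq\Gamma$. So $\R^d=L\oplus N$, where $L=\{x:\inner{x}{\Sigma y}=0\text{ for all }y\in N\}$, and $Q(x+y)=Q(x)+Q(y)$ for $x\in L$, $y\in N$. The functions $\rho$ and $\pi_\pm$ are invariant under translation by $N$. Integrating over $N$ only produces a constant factor, so \eqref{eq:image} remains true when $\dd x$ is Lebesgue measure on $L$.

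\medskip
\emph{Step 5: A group of symmetries.} The linear forms $x_i$, $i\in D$, vanish on $N$ and are therefore linearly independent on $L$. Together with the forms $\inner{x}{z^j}$ they separate the points of $L$. After renumbering, we can thus use $u$, $v$ and $\omega_j=\inner{x}{z^j}$, $1\leq j\leq m$, as linear coordinates on $L$, for some $m\geq0$. Let $\mathcal H$ be the countable group of volume-preserving maps
\[\tau:(u,v,(\omega_j)_j)\mapsto\big(u,\chi v,(\epsilon_j\omega_j+2\pi n_j)_j\big),\qquad\chi,\epsilon_j\in\{-1,1\},\ n_j\in\Z .\]
The sign $\chi=\chi(\tau)$ is a homomorphism. Let $\mathcal G$ be the subgroup of those $\tau$ with $\cos\inner{\tau x}{z}=\cos\inner{x}{z}$ for all $x\in L$ and $z\in S$. It preserves $\rho$.

The translations in $\mathcal G$ are exactly those by the discrete group $\Gamma_0=\Gamma\cap L$. Taking $x=0$ shows that $\tau(0)\in\Gamma_0$ for every $\tau\in\mathcal G$, so the linear part of $\tau$ also belongs to $\mathcal G$. Consequently
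\[\mathcal G=\{x\mapsto T(x+\ell):T\in\mathcal T,\ \ell\in\Gamma_0\},\]
where $\mathcal T$ is the finite group of linear maps in $\mathcal G$. Every $T\in\mathcal T$ satisfies $T^2=I$ and $T\Gamma_0=\Gamma_0$.

If $x,y\in L$ and $\pi_+(x)=\pi_-(y)$, then $y=\tau x$ for some $\tau\in\mathcal H$ with $\chi(\tau)=-1$. For $\tau\notin\mathcal G$, one of the real analytic functions $x\mapsto\cos\inner{\tau x}{z^j}-\cos\inner{x}{z^j}$ is not identically zero, and so it vanishes only on a Lebesgue null set. As $\mathcal H$ is countable, the map $\tau$ relating $x$ to $y$ must lie in $\mathcal G$ whenever $x$ is outside a fixed null set.

By \eqref{eq:image} and disintegration, there are random vectors $\xi,\xi'$ in $L$, each with density proportional to $\rho e^{-Q}$, such that $\pi_+(\xi)=\pi_-(\xi')$ almost surely. For a continuous function $\varphi$ on $L$ with compact support, put $h=\sum_{\tau\in\mathcal G}\chi(\tau)\,\varphi\circ\tau$. The number of non-zero terms is bounded uniformly on $L$, and $h\circ\tau=\chi(\tau)h$ for $\tau\in\mathcal G$. By the previous paragraph, $h(\xi')=-h(\xi)$ almost surely, whence $\e h(\xi)=0$. Changing variables in each term,
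\[0=\int_L h\,\rho\,e^{-Q}\,\dd x=\int_L\varphi(x)\rho(x)\sum_{\tau\in\mathcal G}\chi(\tau)e^{-Q(\tau x)}\,\dd x .\]
Each form $Q\circ T$ is positive definite on $\spn\Gamma_0$. The last series therefore converges locally uniformly on the complexification of $L$ and defines an entire function. Since $\varphi$ is arbitrary and $\rho>0$,
\begin{equation}\label{eq:theta}
\sum_{T\in\mathcal T}\chi(T)\sum_{\ell\in\Gamma_0}e^{-Q(T(x+\ell))}=0
\end{equation}
for all real, and hence all complex, $x$.

\medskip
\emph{Step 6: The reflection.} Let $q_1,\dots,q_n$ be the distinct quadratic forms on $L$ among the $Q\circ T$, $T\in\mathcal T$, and write $q_j(\cdot,\cdot)$ for their bilinear forms. Let $w_j$ be the sum of $\chi(T)$ over all $T$ with $Q\circ T=q_j$. Choose $x\in L$ such that the numbers $q_j(x)$ are distinct. Evaluating \eqref{eq:theta} at $isx$, $s\in\R$, gives
\[\sum_{j=1}^n w_j\,e^{s^2q_j(x)}f_j(s)=0,\qquad f_j(s)=\sum_{\ell\in\Gamma_0}e^{-q_j(\ell)}\cos\big(2s\,q_j(x,\ell)\big).\]
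Each $f_j$ is bounded. Its average over $[0,s]$ converges as $s\to\infty$ to the sum of $e^{-q_j(\ell)}$ over all $\ell$ with $q_j(x,\ell)=0$, which is at least $1$. Suppose that some $w_j$ is non-zero, and among such $j$ take the one with the largest $q_j(x)$. The displayed identity forces $f_j(s)\to0$, a contradiction. So all $w_j$ vanish. The identity map contributes $+1$ to the coefficient of the form $Q$. Hence there is $T\in\mathcal T$ with $\chi(T)=-1$ and $Q\circ T=Q$.

Extend $T$ to $\R^d$ by the identity on $N$. Then $T^2=I$, and for all $x\in\R^d$ and $z\in S$,
\[(Tx)_A=x_A,\qquad(Tx)_B=-x_B,\qquad\cos\inner{Tx}{z}=\cos\inner{x}{z},\qquad Q(Tx)=Q(x).\]
Let $E_1$ and $E_2$ be the eigenspaces of $T^\top$ for the eigenvalues $1$ and $-1$. They are complementary, with projections $P_1=(I+T^\top)/2$ and $P_2=(I-T^\top)/2$. The first two identities give $\R^A\subseteq E_1$ and $\R^B\subseteq E_2$. The third gives $T^\top z=\pm z$, that is, $S\subseteq E_1\cup E_2$. The fourth gives $T^\top\Sigma T=\Sigma$ and thus $T^\top\Sigma=\Sigma T$, so that
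\[4P_1\Sigma P_2^\top=\Sigma-\Sigma T+T^\top\Sigma-T^\top\Sigma T=0.\]
This proves (c).
\end{proof}

\subsection{Proof of Corollaries~\ref{cor:fixed} and~\ref{cor:OU}}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Part (i) holds because $E_1$ and $E_2$ are proper subspaces. If $|C|=1$, counting dimensions shows that $E_1=\R^A$ or $E_2=\R^B$. In the first case the possible spaces $E_2$ are $\{z:a=\kappa c\}$ with $\kappa\in\R^A$. Then $P_1z=(a-\kappa c,0,0)$ and $P_2z=(\kappa c,b,c)$, so splitting means that $\bX_A-\kappa\bX_C\Perp\bX_{B\cup C}$. The second case is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:OU}]
The stated condition implies the Markov property, which is invariant under time reversal. Conversely, let the process be Markov. For non-empty finite sets $A\subset(-\infty,0)$ and $B\subset(0,\infty)$ and for $C=\{0\}$, the vector $(Y(s))_{s\in A\cup B\cup C}$ has the law of a symmetric L\'evy process at time one. So one of the two alternatives in Corollary~\ref{cor:fixed}(ii) holds for it. Each alternative passes to subsets of $A$ and $B$. If each failed for some pair $(A,B)$, both would fail for the union of the two pairs. After reversing time if necessary, the second one therefore holds for all pairs.

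Since $Y(0)$ is not constant, at most one number $\kappa(h)$ makes $Y(h)-\kappa(h)Y(0)$ independent of $Y(0)$. Thus $\kappa(h)$ does not depend on $(A,B)$, and $Y(h)-\kappa(h)Y(0)$ is independent of $(Y(r))_{r\leq0}$. By stationarity,
\[Y(h+h')-\kappa(h')\kappa(h)Y(0)=\{Y(h+h')-\kappa(h')Y(h)\}+\kappa(h')\{Y(h)-\kappa(h)Y(0)\}\]
is independent of $Y(0)$. Hence $\kappa(h+h')=\kappa(h)\kappa(h')$, and in particular $\kappa\geq0$. The characteristic function $\phi$ of $Y(0)$ is positive, vanishes at infinity and satisfies $\phi(u)\leq\phi(\kappa(h)u)$. Iterating this inequality rules out $\kappa(h)>1$. A multiplicative function with values in $[0,1]$ is non-increasing, so $\kappa(h)=\varrho^h$ with $\varrho=\kappa(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}\label{proof:counter}

\begin{proof}
Let
\[f_s(a,b)=\frac{s^2}{\pi^2(s^2+a^2)(s^2+b^2)},\qquad s>0,\]
be the density of two independent Cauchy variables with scale $s$. Its Fourier transform is $e^{-rs}$, where $r=|u|+|v|$. With $\dot f_s=\partial f_s/\partial s$, we have
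\begin{equation}\label{eq:cauchy}
f_s*f_{s'}=f_{s+s'},\qquad|\dot f_s|\leq2f_s/s,\qquad f_{s'}\leq(s'/s)^2f_s\ \text{ if }s'\geq s.
\end{equation}
Put $\epsilon=1/10$ and $\sigma(c)=c+\epsilon\min\{(c-1)^+,1\}$. Let $\mu$ be the law on $\R^2\times(0,\infty)$ with density $e^{-c}f_{\sigma(c)}(a,b)$. Its third coordinate is standard exponential, and the first two are conditionally independent given the third.

\medskip
\emph{Step 1: The law $\mu$ is infinitely divisible.} A hat denotes the integral against $e^{iua+ivb-\lambda c}$, where $\operatorname{Re}\lambda\geq0$. Define
\[\eta(a,b,c)=\epsilon\,\one_{[1,2]}(c)\,e^{-c}\dot f_{\sigma(c)}(a,b),\qquad\text{so that}\qquad\hat\eta=-\epsilon r\int_1^2e^{-(1+\lambda)c-r\sigma(c)}\,\dd c .\]
Integrating the derivative of $c\mapsto e^{-(1+\lambda)c-r\sigma(c)}$ over $(0,\infty)$ gives $1=(1+\lambda+r)\hat\mu-\hat\eta$, that is,
\begin{equation}\label{eq:muhat}
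\hat\mu=\frac{1+\hat\eta}{1+\lambda+r}.
\end{equation}
The function $\ell_0(a,b,c)=c^{-1}e^{-c}f_c(a,b)$, $c>0$, has infinite integral and integrates $1\wedge|z|$. By Frullani's formula,
\[\int(e^{iua+ivb-\lambda c}-1)\,\ell_0(z)\,\dd z=-\log(1+\lambda+r).\]
For $c\in[1,2]$ we have $1\leq c\leq\sigma(c)\leq(1+\epsilon)c$. Since $2\epsilon(1+\epsilon)^2<1/4$, it follows from \eqref{eq:cauchy} that $|\eta|\leq\frac14\one_{[1,2]}(c)e^{-c}f_c$. The convolution powers of $\one_{[1,2]}$ are bounded by one, and so
\[|\eta^{*n}|\leq4^{-n}\one_{[n,2n]}(c)\,e^{-c}f_c\leq2n\,4^{-n}\ell_0,\qquad n\geq1.\]
Hence $\ell_1=\sum_{n\geq1}(-1)^{n-1}\eta^{*n}/n$ satisfies $|\ell_1|\leq\frac23\ell_0$. The series converges in $L^1$ because $\|\eta\|_1\leq1/4$. Thus $\hat\ell_1=\log(1+\hat\eta)$, and taking $r=0$ shows that $\int\ell_1=0$.

It follows that $\ell=\ell_0+\ell_1$ is a L\'evy density with infinite integral, and any such density satisfies \ref{A2}. Let $\bX$ be the L\'evy process with this L\'evy density that equals the sum of its jumps. Then
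\begin{equation}\label{eq:Xt}
\e\,e^{iuX_1(t)+ivX_2(t)-\lambda X_3(t)}=(1+\lambda+r)^{-t}(1+\hat\eta)^t .
\end{equation}
By \eqref{eq:muhat}, $X(1)$ has law $\mu$. This gives the conditional independence at $t=1$.

\medskip
\emph{Step 2: Other times.} By \eqref{eq:Xt}, the density of $X(t)$ is the convolution of $c^{t-1}e^{-c}f_c(a,b)/\Gamma(t)$ with $\sum_{n\geq0}\binom tn\eta^{*n}$. For $1<c<2$ only the terms $n=0$ and $n=1$ contribute. For such $c$, the conditional characteristic function of $(X_1(t),X_2(t))$ given $X_3(t)=c$ is therefore $e^{-rc}\psi(r)$, where
\[\psi(r)=1-\epsilon r\int_0^{c-1}t\Big(1-\frac{1+w}{c}\Big)^{t-1}e^{-\epsilon rw}\,\dd w .\]
Conditional independence requires $\psi(|u|+|v|)=\psi(|u|)\psi(|v|)$ for almost every such $c$. Since $\psi$ is continuous, $\psi(0)=1$ and $\psi<1$ on $(0,\infty)$, this means that for some $h>0$,
\[\psi(r)=e^{-\epsilon rh}=1-\epsilon r\int_0^he^{-\epsilon rw}\,\dd w.\]
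By uniqueness of Laplace transforms, $t(1-(1+w)/c)^{t-1}=1$ for almost all $w\in(0,c-1)$. Hence $t=1$.

\medskip
\emph{Step 3: Sample paths.} For $1<c<2$ we have $\ell=\ell_0+\eta$, so $\nu_c$ has characteristic function
\[e^{-rc}\big(1-\epsilon rc\,e^{-\epsilon r(c-1)}\big).\]
The second factor is not constant and tends to $1$ as $r\to\infty$, so it is not an exponential function of $r$. Thus \ref{C3} fails, and Theorem~\ref{thm:path} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adler et~al.(1990)]{ACS}
R.~J. Adler, S.~Cambanis and G.~Samorodnitsky.
On stable Markov processes.
\emph{Stochastic Process. Appl.}, 34:1--17, 1990.

\bibitem[Bai and Routh(2026)]{BR}
S.~Bai and V.~Routh.
Conditional independence under infinite measures and Poisson point processes.
arXiv:2604.01399, 2026.

\bibitem[Br\"uck et~al.(2026)]{BEV}
F.~Br\"uck, S.~Engelke and S.~Volgushev.
Graph structure learning for stable processes.
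arXiv:2601.06264, 2026.

\bibitem[Engelke et~al.(2024)]{EIT}
S.~Engelke, J.~Ivanovs and J.~D. Th{\o}stesen.
L\'evy graphical models.
arXiv:2410.19952, 2024.

\bibitem[Engelke et~al.(2025)]{EIS}
S.~Engelke, J.~Ivanovs and K.~Strokorb.
Graphical models for infinite measures with applications to extremes.
\emph{Ann. Appl. Probab.}, 2025. arXiv:2211.15769.

\bibitem[Ginibre(1970)]{Gin}
J.~Ginibre.
General formulation of Griffiths' inequalities.
\emph{Comm. Math. Phys.}, 16:310--328, 1970.

\bibitem[Last and Penrose(2017)]{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[Misra and Kuruoglu(2016)]{MK}
N.~Misra and E.~E. Kuruoglu.
Stable graphical models.
\emph{J. Mach. Learn. Res.}, 17, 2016.

\bibitem[Papastathopoulos and Strokorb(2016)]{PS}
I.~Papastathopoulos and K.~Strokorb.
Conditional independence among max-stable laws.
\emph{Statist. Probab. Lett.}, 108:9--15, 2016.

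\bibitem[Price(2016)]{Pri}
T.~M. Price.
An inequality for the heat kernel on an Abelian Cayley graph.
arXiv:1612.07306, 2016.

\bibitem[Regev and Stephens-Davidowitz(2017)]{RS}
O.~Regev and N.~Stephens-Davidowitz.
An inequality for Gaussians on lattices.
\emph{SIAM J. Discrete Math.}, 31:749--757, 2017.

\bibitem[Sato(1999)]{Sato}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
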